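\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\hyp}{\mathbf H}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\cX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\trace}{\operatorname{trace}}

\begin{document}

\title[Configuration spaces and their deformations]{Configuration spaces of points on the circle and their deformations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weights on $n\ge5$ points of the real projective line make their configuration space into a hyperbolic cone-manifold of dimension $n-3$. For $n=5,6$, the marked structure is known to determine the weights. We prove for every $n$ that the holonomy embeds the space of weights as a closed subset of the space of irreducible representations, and we describe the image. For $n\ge7$, the image is a whole connected component, smooth of dimension $n-1$, even if real projective deformations are allowed. The bound $n\ge7$ is sharp.
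\end{abstract}

\maketitle

\section{Introduction}

Write $X(n)$ for the space of $n$-tuples of distinct points of $\RP^1$ modulo $\PGL(2,\R)$, where $n\ge5$ throughout. A system of weights is a point of
\[
\Theta_n=\Big\{\theta\in\R^n \;\Big|\; \sum\theta_i=2\pi,\ \ \theta_i>0,\ \ \theta_i+\theta_j<\pi\ (i\ne j)\Big\}.
\]
The Schwarz--Christoffel formula turns a configuration into a convex polygon with exterior angles $\theta_i$. By work of Thurston \cite{Th} and Bavard and Ghys \cite{BG}, the area form then makes each component of $X(n)$ the interior of a hyperbolic polyhedron.

Kojima, Nishi and Yamashita \cite{KNY} glued these polyhedra into a hyperbolic cone-manifold $\overline{X_{n,\theta}}$, which for equal weights is homeomorphic to Yoshida's compactification \cite{Yo}. For every $\theta$, its regular part is
\[
M_n=\{\alpha\in(\RP^1)^n \mid \text{no three $\alpha_i$ coincide}\}/\PGL(2,\R).
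\]
Put $\Pi=\pi_1(M_n)$ and $V=\R^{n-3,1}$. Let $\rho_\theta$ be the holonomy representation of $\Pi$ in the isometry group $\Or^+(V)$ of $\hyp^{n-3}$. We let $G$ stand for either $\Or^+(V)$ or the group $\SL^\pm(V)$ of linear maps of determinant $\pm1$, and $\g$ for its Lie algebra. Let $\cX(G)$ be the space of conjugacy classes of absolutely irreducible representations $\Pi\to G$, with the quotient topology. Our subject is the map
\[
\Phi:\Theta_n\to\cX(G),\qquad \theta\mapsto[\rho_\theta].
\]

For $n=5,6$, the weights were shown in \cite{KNY} to embed in the hyperbolic deformation space near the equal weight. The same authors proved global injectivity for these two values of $n$ in \cite{YNK}; see also Morin and Nishi \cite{MN}. We know of no earlier result on $\Phi$ for $n\ge7$.

Our first aim is to treat all $n$ and all weights. Theorem 1 says that $\Phi$ is a homeomorphism onto a closed subset and has injective derivative everywhere. Theorem 2 characterizes the image. For $n=5$, it consists exactly of the surfaces made of twelve right-angled pentagons. For $n\ge7$, any cone structure on Yoshida's compactification with convex cells and the same singular set is some $\overline{X_{n,\theta}}$, provided no cone angle is a multiple of $2\pi$.

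Our second and main aim is to show that in higher dimensions the weights account for all deformations. Theorem 3 says that for $n\ge7$,
\[
\dim H^1(\Pi,\operatorname{Ad}\rho_\theta)=n-1\quad\text{for every }\theta\in\Theta_n,
\]
and that $\Phi(\Theta_n)$ is a connected component of $\cX(G)$. Thus a deformation of $\rho_\theta$ through absolutely irreducible representations, however large, is a change of weights. Nothing is assumed about the behavior of the deformation at the singular set, and $G$ may be $\SL^\pm(V)$. The statement fails for $n=5$ and $6$, where the hyperbolic deformation spaces at the equal weight have real dimensions $9$ and $20$ \cite{KNY}.

Among related works, Fillastre \cite{Fi} computed the cone angles of $\overline{X_{n,\theta}}$ in all dimensions. He also showed that every hyperbolic orthoscheme is a space of polygons. That result concerns a single polyhedron, which does not determine the weights; our Lemma 5 finds one system of weights for all the polyhedra at once. Flexible hyperbolic structures in dimension four were studied by Kerckhoff and Storm \cite{KS}, Martelli and Riolo \cite{MR}, and Riolo and Seppi \cite{RS}. We borrow Vinberg's use of cyclic products \cite{Vi} in Lemma 9, and Weil's passage from cohomology to local structure \cite{We} in Theorem 3.

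Section 2 describes the holonomy by means of normal vectors. The three theorems are proved in Section 3.

\section{Geometrization}

\subsection{Hyperbolic structure on $M_n$}

Fix $\theta\in\Theta_n$. We write $s_i=\sin\theta_i$, $s_{ij}=\sin(\theta_i+\theta_j)$ and $\theta_Y=\sum_{i\in Y}\theta_i$. A \emph{label} is a cyclic order of the marks $1,\dots,n$ up to reversal. A \emph{block} of a label is a set of consecutive marks. Blocks of two and three marks are called \emph{pairs} and \emph{triples}.

A polygon with a given label has one side for each pair $ij$, of length $x_{ij}$. It is described by the signed distances from the origin to its sides. We recall from \cite{BG} and \cite[Section 1]{Fi} that minus twice the area is a quadratic form in these distances. Its kernel consists of the translations, and the quotient has signature $(n-3,1)$. The coordinate vectors $\delta_{ij}$ satisfy $\la\delta_{ij},\cdot\,\ra=-x_{ij}$ and
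\begin{equation}\label{gram}
\la\delta_{ij},\delta_{ij}\ra=\frac{s_{ij}}{s_is_j},\qquad
\la\delta_{ij},\delta_{jk}\ra=-\frac1{s_j},\qquad
\la\delta_{ij},\delta_{kl}\ra=0
\end{equation}
for triples $ijk$ and disjoint pairs $ij,kl$. Induction on the size of a block $Y$ of at most $n-1$ marks shows that the vectors $\delta_{ij}$ with $ij\subset Y$ have Gram determinant
\begin{equation}\label{det}
\sin\theta_Y\Big/\prod_{i\in Y}s_i .
\end{equation}
The inductive step is the identity $\sin\alpha\sin(x+\alpha+\beta)=\sin(\alpha+\beta)\sin(x+\alpha)-\sin\beta\sin x$. In particular these vectors span a positive definite space when $\theta_Y<\pi$.

The inequalities $x_{ij}\ge0$ define a hyperbolic polyhedron of finite volume. To obtain $\overline{X_{n,\theta}}$, one glues polyhedra whose labels differ by transposing a pair $ij$ along their facets $x_{ij}=0$. Any family of disjoint pairs can collide simultaneously, and the facets involved are mutually orthogonal. Hence $M_n$ is a hyperbolic manifold, in general incomplete.

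The universal cover of $M_n$ is tiled by \emph{chambers}. A chamber has a label, and one \emph{wall} for each pair. Crossing the wall $ij$ transposes $i$ and $j$, and crossings of disjoint pairs commute. The group $\Pi$ preserves labels and acts simply transitively on the chambers with a given label. None of this depends on $\theta$.

To treat representations and their first order deformations together, let $R$ be either $\R$ or $\R[\eps]$ with $\eps^2=0$, and put $V_R=V\otimes R$. An element of $R$ is called positive if its reduction modulo $\eps$ is positive. Analytic functions extend to $R$ by Taylor's formula. A \emph{summand} of rank $r$ is a submodule spanned by $r$ vectors with independent reductions.

A \emph{frame} for a representation $\rho:\Pi\to\Or(V_R)$ assigns a unit vector $e_{ij}(P)=e_{ji}(P)\in V_R$, called a \emph{normal}, to each pair $ij$ of each chamber $P$, subject to three conditions.
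\begin{itemize}
\item[(F1)] The normals of $P$ span $V_R$. Normals of disjoint pairs are orthogonal, and $c(ijk)=-\la e_{ij},e_{jk}\ra$ is positive for each triple $ijk$.
\item[(F2)] Crossing the wall $ij$ changes the sign of $e_{ij}$, and does not change $e_{kl}$ for $kl$ disjoint from $ij$.
\item[(F3)] $e_{ij}(\gamma P)=\rho(\gamma)e_{ij}(P)$ for $\gamma\in\Pi$.
\end{itemize}
The outward unit normals of the developed chambers form the \emph{standard frame} of $\rho_\theta$. By \eqref{gram}, it has
\begin{equation}\label{c}
c(ijk)^2=\frac{s_is_k}{s_{ij}s_{jk}}=1-\frac{s_j\sin(\theta_i+\theta_j+\theta_k)}{s_{ij}s_{jk}}.
\end{equation}
Locally in $\theta$ we normalize the developing map so that the standard frame is analytic in $\theta$. Then $\rho_\theta$ and its frame also make sense for $\theta\in R^n$ with sum $2\pi$ and reduction in $\Theta_n$.

\begin{Lemma}
Every frame has the following properties.
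\begin{enumerate}
\item Any $n-2$ consecutive normals of a chamber form a basis.
\item $c(ijk)$ depends only on $i,j,k$, not on the chamber.
\item Let $aijk$ be a block of $P$, and let $P'$ lie across the wall $jk$. Then, with normals taken at $P$ unless otherwise indicated,
\begin{equation}\label{cross}
e_{ik}(P')-c(ikj)\,e_{jk}=\kappa\,\big(e_{ij}+c(ijk)\,e_{jk}\big),\qquad \kappa=\frac{c(aik)}{c(aij)},
\end{equation}
and $\kappa$ does not depend on $a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may reduce modulo $\eps$. By (F1), the coefficients of a linear relation among the normals satisfy a three-term recurrence with nonzero coefficients. If two consecutive ones vanish, they all do.

(2) Crossing walls disjoint from $ijk$ changes neither $e_{ij}$ nor $e_{jk}$, and reaches every label containing the triple $ijk$. Now use (F3).

(3) The $n-4$ normals of pairs disjoint from $ijk$ are common to $P$ and $P'$. Their orthogonal complement has the bases $e_{ij},e_{jk}$ and $e_{ik}(P'),e_{jk}$. Thus the left side of \eqref{cross} and the vector in parentheses both generate the part of this complement orthogonal to $e_{jk}$. Pairing with $e_{ai}$ gives the value of $\kappa$. Moving $P$ and $P'$ together across walls disjoint from $ijk$ changes no vector in \eqref{cross}, and brings any other mark to the place of $a$.
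\end{proof}

\subsection{Meridians}

We now use the standard frame. For a triple $T=ijk$ of $P$, let $N_T$ be the plane spanned by $e_{ij}$ and $e_{jk}$. Its orthogonal complement is spanned by the normals inside the complementary block.

Starting from $P_0=P$, cross the walls $ij,ik,jk,ij,\dots$ to get chambers $P_1,P_2,\dots$. The \emph{meridian} $m=m_T\in\Pi$ is defined by $mP_0=P_6$, so that $mP_r=P_{r+6}$. It is unchanged, up to inversion, when $P$ moves across a wall inside $T$ or disjoint from $T$. Meridians of disjoint triples of $P$ commute.

Let $Q_r$ be obtained from $P_r$ by a fixed sequence of crossings that reverses the complementary block. Then $Q_3$ has the label of $P_0$, so there is $\tau\in\Pi$ with $\tau P_r=Q_{r+3}$. It commutes with $m$. By (F2) and \eqref{cross}, $\rho_\theta(m)$ is the identity on $N_T^\perp$, and $\rho_\theta(\tau)$ preserves $N_T$, where its square is $\rho_\theta(m)$. Put
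\[
F_T=\frac{\sin\frac{\theta_i}2\,\sin\frac{\theta_j}2\,\sin\frac{\theta_k}2\,\sin\frac{\theta_T}2}
{\cos\frac{\theta_i+\theta_j}2\,\cos\frac{\theta_j+\theta_k}2\,\cos\frac{\theta_k+\theta_i}2}.
\]
The next lemma is a factorized form of the cone angle formula of \cite{KNY,Fi}.

\begin{Lemma}
The image of $\rho_\theta(m)-1$ is $N_T$. On this plane $\rho_\theta(\tau)$ has determinant $1$ and trace $4F_T-2$. If $\theta_T<\pi$, then $\rho_\theta(m)$ is a rotation through the cone angle $\varphi\in(0,2\pi)$ given by
\begin{equation}\label{angle}
\cot^2\frac\varphi4=\tan\frac{\theta_i}2\tan\frac{\theta_j}2\tan\frac{\theta_k}2\tan\frac{\theta_T}2 .
\end{equation}
\end{Lemma}

\begin{proof}
Write $F_T=S/D$ for the displayed fraction, and let $\Gamma$ be $S$ with the sines replaced by cosines. The product-to-sum formulas give $S+\Gamma=D$.

Suppose $\theta_T<\pi$. By \eqref{c}, the dihedral angle $\omega_j\in(0,\pi/2)$ at the triple with middle mark $j$ satisfies $\tan\omega_j=Ks_j$, where $K^2=\sin\theta_T/(s_is_js_k)$. On $N_T$ the map $\rho_\theta(\tau)$ is the rotation through $\varphi/2=\omega_i+\omega_j+\omega_k$. The addition formula gives
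\[
\sin\frac\varphi2=\frac{s_is_js_k}{s_{ij}s_{jk}s_{ki}}\,K\,(s_i+s_j+s_k-\sin\theta_T)=\frac{2\sqrt{S\Gamma}}D,
\]
because $s_i+s_j+s_k-\sin\theta_T=4\sin\frac{\theta_i+\theta_j}2\sin\frac{\theta_j+\theta_k}2\sin\frac{\theta_k+\theta_i}2$. Hence $0<\varphi<2\pi$ and $\cos(\varphi/2)=\pm(S-\Gamma)/D$. By analyticity the sign is constant, and letting $\theta_T\to\pi$ shows that it is $+$. So $\cos(\varphi/2)=2F_T-1$, and \eqref{angle} follows.

By \eqref{c} and \eqref{cross}, the matrix of $\rho_\theta(\tau)$ on $N_T$ depends only on $(\theta_i,\theta_j,\theta_k)$, and not on $n$. It is analytic on the convex set where these numbers are positive with pairwise sums less than $\pi$. So the formulas for its trace and determinant hold in all cases.

The image of $\rho_\theta(m)-1$ lies in $N_T$, and we have seen that it equals $N_T$ if $\theta_T<\pi$. If $\theta_T>\pi$, then $\Gamma<0$ and $F_T>1$, so $\rho_\theta(m)$ has no eigenvalue $1$ on $N_T$. If $\theta_T=\pi$, then $c=1$ on each ordering of $T$, and $f=e_{ij}+e_{jk}$ is null. By \eqref{cross}, the normals of the successive walls between $P_0$ and $P_6$ differ by positive multiples of $f$. So the image contains $f$. It is larger than $\R f$, since a map $x\mapsto x+a\la x,f\ra f$ is orthogonal only for $a=0$.
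\end{proof}

\begin{Lemma}
Let $Y$ be a block of $P$ with between $4$ and $n-1$ marks, and consider the chambers reached from $P$ by crossing walls inside $Y$. Let $W$ be the span of their normals inside $Y$, or a quotient of it in which any three consecutive such normals stay independent. An endomorphism of $W$ that preserves all their planes $N_T$, $T\subset Y$, is a scalar.
\end{Lemma}

\begin{proof}
Let $ijkl\subset Y$ be a block of one of these chambers, and let $P'$ lie across $kl$. By \eqref{cross}, $e_{jl}(P')$ is a combination of $e_{jk}$ and $e_{kl}$ with positive coefficients. Therefore $\R e_{jk}=N_{ijk}\cap N_{jkl}$ and $\R e_{ij}=N_{ijk}\cap N_{ijl}(P')$. So all normals inside $Y$ are eigenvectors. As $e_{jl}(P')$ is one of them, $e_{jk}$ and $e_{kl}$ have the same eigenvalue. By symmetry, so do any two consecutive normals inside $Y$.
\end{proof}

\begin{Lemma}
$\rho_\theta$ is absolutely irreducible.
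\end{Lemma}

\begin{proof}
By Lemmas 2 and 3, with $Y$ of $n-1$ marks, only scalars commute with $\rho_\theta$. It remains to exclude a proper nonzero invariant real subspace. Such a subspace must be degenerate, since otherwise the orthogonal projection would commute with $\rho_\theta$. Its radical is an invariant null line $\ell$. Choose a block $ijkl$ with $e_{jk}$ not orthogonal to $\ell$. For $T=ijk$ and $T=jkl$ we have $0\ne(\rho_\theta(m_T)-1)\ell\subset\ell\cap N_T$. Then $\ell=\R e_{jk}$, which is not null.
\end{proof}

\section{Deformation}

\subsection{Embedding of $\Theta_n$}

Injectivity comes from the monotonicity of $F_T$.

\begin{Theorem}
For every $n\ge5$, the map $\Phi$ is a homeomorphism of $\Theta_n$ onto a closed subset of $\cX(G)$. Its derivative $T_\theta\Theta_n\to H^1(\Pi,\g)$ is injective at every $\theta$.
\end{Theorem}

\begin{proof}
By Lemma 2, the conjugacy class of $\rho_\theta$ determines $F_T$ for every set $T=\{i,j,k\}$. We have
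\[
2\,\frac{\partial\log F_T}{\partial\theta_i}=\cot\frac{\theta_i}2+\cot\frac{\theta_T}2+\tan\frac{\theta_i+\theta_j}2+\tan\frac{\theta_i+\theta_k}2>0,
\]
because $\theta_i+\theta_T<2\pi$. Suppose that all $F_T$ agree at $\theta$ and $\theta'$. Since $n\ge5$, three entries of $\theta-\theta'$ are all $\ge0$ or all $\le0$. By monotonicity they vanish. Using two of them together with any other entry, we get $\theta=\theta'$.

If the derivative in a direction $\dot\theta$ is a coboundary, then $\rho_{\theta+\eps\dot\theta}$ is conjugate to $\rho_\theta$ over $\R[\eps]$. Comparing the traces of $\tau$ on the image of $m-1$ gives $dF_T(\dot\theta)=0$ for all $T$. The same sign argument yields $\dot\theta=0$.

Points of $\cX(G)$ are determined by their characters. Indeed, a conjugating matrix can be scaled into $G$; for $\Or^+(V)$ this uses the uniqueness of the invariant form. So it is enough to prove the following claim: if weights converge to a point $\theta^\infty\notin\Theta_n$, their characters do not converge to an absolutely irreducible character.

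Suppose first that $\theta^\infty_i+\theta^\infty_j=\pi$. Both terms are positive, since a weight $\pi$ would force all other weights to vanish. Choose a third mark $k$ with $\theta^\infty_k>0$. Then $F_T\to\infty$ for $T=ijk$, and so
\[
\trace\rho_\theta(m_T)=n-6+(4F_T-2)^2\to\infty .
\]

In the remaining case all sums of two limit weights are less than $\pi$, and some limit weight is zero. We use side lengths as coordinates, subject to the two equations saying that the polygon closes up. Cross the wall $jk$ of a block $ijkb$, and mark the new coordinates with primes. By \eqref{gram} we have $x'_{jk}=-x_{jk}$. The functions $x_{ij}+(s_k/s_{jk})x_{jk}$ and $x'_{ik}+(s_j/s_{jk})x'_{jk}$ agree on the wall and vanish on its normal, so they are equal. With the symmetric statement, this gives Thurston's butterfly move
\[
x'_{ik}=x_{ij}+\nu x_{jk},\qquad x'_{jb}=x_{kb}+\nu x_{jk},\qquad
\nu=\frac{\cos\frac{\theta_j-\theta_k}2}{\cos\frac{\theta_j+\theta_k}2},
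\]
the other lengths being unchanged. These maps and the closing equations, which keep rank two, extend continuously to $\theta^\infty$. They define a limit representation of dimension $n-2$.

Let $\theta^\infty_l=0$. Then $\nu=1$ for each wall involving $l$. In each chamber take the vector with entries $1,-1$ on the two sides at $l$, and $0$ elsewhere. It satisfies the closing equations, and every move preserves it up to sign. So the limit representation is reducible, which proves the claim.
\end{proof}

\subsection{Image of $\Theta_n$}

We next recover weights from an arbitrary frame.

\begin{Lemma}
Suppose that $\rho:\Pi\to\Or(V_R)$ has a frame. Then there is a unique $\theta\in R^n$, with sum $2\pi$ and reduction in $\Theta_n$, whose standard frame is carried to the given one by some $g\in\Or(V_R)$. In particular $\rho=g\rho_\theta g^{-1}$.
\end{Lemma}

\begin{proof}
Put $t(ijk)=c(ijk)^2$. By Lemma 1 (3), the ratio $t(aik)/t(aij)$ is independent of $a$. Hence
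\[
u_{ij}=\sqrt{t(jik)\,t(jil)/t(kil)}
\]
is independent of $k,l$. It satisfies $t(ijk)=u_{ji}u_{jk}$, and $\kappa^2=u_{ik}/u_{ij}$ in \eqref{cross}. Taking squared norms in \eqref{cross} gives
\begin{equation}\label{norm}
u_{ij}(1-u_{ki}u_{kj})=u_{ik}(1-u_{ji}u_{jk}).
\end{equation}
For a block $ijkb$, apply \eqref{cross} also to the triple $bkj$, take the inner product of the two equations, and square. The result is
\[
t(ikj)\,t(kjb)=\frac{u_{ik}u_{bj}}{u_{ij}u_{bk}}\,t(ijk)\,t(jkb).
\]
This says that $\gamma(ijk)=u_{ij}u_{jk}u_{ki}/(u_{ji}u_{kj}u_{ik})$ equals $\gamma(bjk)$. By cyclic symmetry any entry of $\gamma$ can be replaced by a fourth mark, so
\[
\gamma(ijk)=\gamma(bjk)=\gamma(bik)=\gamma(jik)=\gamma(ijk)^{-1}.
\]
Thus $\gamma=1$. We can therefore write $u_{ij}=\sigma_j/\sigma_{ij}$ with positive $\sigma_j$ and $\sigma_{ij}=\sigma_{ji}$.

Now \eqref{norm} says that $w=(\sigma_{ij}\sigma_{ik}-\sigma_j\sigma_k)/\sigma_i$ is symmetric in $i,j,k$. It follows that
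\[
C_i=\frac{\sigma_{ij}^2+\sigma_j^2-\sigma_i^2}{2\sigma_{ij}\sigma_j}
\]
is independent of $j$, because
\begin{align*}
&\sigma_{ik}\sigma_k(\sigma_{ij}^2+\sigma_j^2-\sigma_i^2)-\sigma_{ij}\sigma_j(\sigma_{ik}^2+\sigma_k^2-\sigma_i^2)\\
&\qquad=\sigma_i\big[\sigma_{ij}(w\sigma_k+\sigma_i\sigma_j)-\sigma_{ik}(w\sigma_j+\sigma_i\sigma_k)\big]\\
&\qquad=\sigma_i\big[\sigma_{ij}\sigma_{ik}\sigma_{jk}-\sigma_{ik}\sigma_{ij}\sigma_{jk}\big]=0 .
\end{align*}
The definition of $C_i$ and $C_j$ gives the identities behind the projection rule and the sine rule:
\begin{equation}\label{tri}
\sigma_{ij}=C_i\sigma_j+C_j\sigma_i,\qquad \frac{1-C_i^2}{\sigma_i^2}=\frac{1-C_j^2}{\sigma_j^2}=:\lambda .
\end{equation}

Take a chamber with label $12\cdots n$, and put $v_a=(\sigma_{a,a+1}/\sigma_a\sigma_{a+1})^{1/2}e_{a,a+1}$, with indices modulo $n$. Then
\[
\la v_a,v_a\ra=\frac{C_a}{\sigma_a}+\frac{C_{a+1}}{\sigma_{a+1}},\qquad \la v_{a-1},v_a\ra=-\frac1{\sigma_a}.
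\]
Given a relation $\sum y_av_a=0$, put $z_a=(C_ay_a-y_{a-1})/\sigma_a$. Pairing the relation with $v_{a-1}$ gives
\[
\begin{pmatrix}y_a\\ z_a\end{pmatrix}=B_a\begin{pmatrix}y_{a-1}\\ z_{a-1}\end{pmatrix},\qquad
B_a=\begin{pmatrix}C_a&\sigma_a\\-\lambda\sigma_a&C_a\end{pmatrix},\qquad\det B_a=1 .
\]
By Lemma 1 (1), two consecutive coefficients of a relation can be prescribed. Hence $B_n\cdots B_1=1$.

We claim that $\lambda$ is positive. If not, reduce modulo $\eps$. Then all $|C_i|\ge1$, and by \eqref{tri} at most one $C_i$ is negative. After a cyclic shift, $B_1,\dots,B_{n-1}$ have nonnegative entries. But their product $B_n^{-1}$ has the entry $-\sigma_n$, a contradiction.

Scale all the $\sigma$'s so that $\lambda=1$. Then $C_i=\cos\theta_i$ and $\sigma_i=\sin\theta_i$, with $0<\theta_i<\pi$. By \eqref{tri}, $\sigma_{ij}=\sin(\theta_i+\theta_j)$, so $\theta_i+\theta_j<\pi$. The $B_a$ are rotations, and therefore $\sum\theta_i=2\pi r$ for an integer $r\ge1$.

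The basis $v_1,\dots,v_{n-2}$ has the Gram matrix \eqref{gram}, with leading minors \eqref{det}. By Sturm's rule for tridiagonal matrices, its number of negative eigenvalues is the number of sign changes in the sequence $\sin(\theta_1+\dots+\theta_a)$, $1\le a\le n-1$. This number is $2r-1$. Hence $r=1$.

The given frame now has the same $c(ijk)$ as the standard frame of $\theta$. Some $g\in\Or(V_R)$ matches the two frames on one chamber, and then on all chambers by (F2) and \eqref{cross}. Finally $\theta$ is unique, because the $c(ijk)$ determine the $u_{ij}$, and these determine the $C_i$.
\end{proof}

By a \emph{polyhedral structure} we mean a hyperbolic cone-manifold, nonsingular on $M_n$, obtained as follows. Start with the equal weight. Replace each polyhedron by a convex polyhedron of finite volume with the same combinatorial type and the same set of ideal vertices, and glue isometrically in the same pattern.

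\begin{Theorem}
For $n\ge5$, a representation $\Pi\to\Or(V)$ is conjugate to some $\rho_\theta$ if and only if it has a frame. Moreover, a polyhedral structure is isometric to $\overline{X_{n,\theta}}$ for a unique $\theta$, by an isometry preserving labels, in each of the following cases:
\begin{enumerate}
\item $n=5$ and the pentagons are right-angled;
\item $n\ge7$ and no cone angle along a triple collision is a multiple of $2\pi$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The first assertion follows from Lemma 5. A polyhedron is determined by its outward normals, so for the second it suffices to show that these form a frame. Condition (F3) is clear, and (F2) follows from the right angles in (F1). In a right-angled pentagon, the normals of nonadjacent sides have negative inner product. This settles (1).

In case (2), the holonomy of $m_T$ is a nontrivial rotation of the normal plane $N_T$ of the face $T$. If $T,T'$ are disjoint triples, their faces meet in a face of codimension four lying on exactly four facets. So $N_T\cap N_{T'}=0$. Since the two rotations commute, $N_T\perp N_{T'}$. For $n\ge7$, any two disjoint pairs lie in disjoint triples. Hence their normals are orthogonal.

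It remains to see that the angle at a triple $ijk$ is acute. Divide the other marks into blocks $Y,Z$ of sizes $\lfloor(n-3)/2\rfloor$ and $\lceil(n-3)/2\rceil$, in the order $ijkYZ$. Consider the two-dimensional face on which $Y$ and $Z$ each collapse. It is orthogonal to the facets $ij$ and $jk$, so it has the angle in question at one vertex. Its sides are $ij$, $jk$, $kY$ and, for odd $n$, $Zi$. Sides given by disjoint blocks are orthogonal. So the face is a right triangle, or a quadrilateral whose other three angles are right. In both cases the angle is acute.
\end{proof}

\subsection{Deformations of $\overline{X_{n,\theta}}$ for $n\ge7$}

From now on $n\ge7$, and $\theta\in\Theta_n$ is arbitrary. We will rebuild a frame from the meridians of a deformed representation. Note that of two disjoint triples, at least one has weight less than $\pi$.

\begin{Lemma}
Let $T$ be a triple of $P$ and put $U=N_T^\perp$. Every bilinear form $\beta$ on $U$ that is invariant under the centralizer of $m_T$ is a multiple of $\la\ ,\ \ra$.
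\end{Lemma}

\begin{proof}
Let $Y$ be the complementary block. Let $T'\subset Y$ range over the triples of the chambers reached by crossing walls inside $Y$. The planes $N_{T'}$ span $U$, and the $m_{T'}$ commute with $m_T$. The planes $N_T,N_{T'}$ are orthogonal and one of them is definite, so they meet trivially. Hence $U+N_{T'}^\perp=V$, and $\rho_\theta(m_{T'})-1$ maps $U$ onto $N_{T'}$.

The radical $\ell=U\cap N_T$ is a line if $\theta_T=\pi$, and is zero otherwise. It is fixed by each $m_{T'}$. So $\beta(\ell,N_{T'})=\beta(N_{T'},\ell)=0$, and $\beta$ descends to $U/\ell$. Write $\beta=\la B\,\cdot,\cdot\ra$ there. Then $B$ commutes with the centralizer, and so preserves the image of each $N_{T'}$.

If $\ell=0$, Lemma 3 shows that $B$ is scalar. Lemma 3 also applies if $\theta_T=\pi$ and $n\ge8$. In that case any four marks of $Y$ have weight less than $\pi$, so three consecutive normals span a definite space.

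Finally let $n=7$ and $\theta_T=\theta_Y=\pi$, so that $U/\ell$ is a Euclidean plane. Number the marks of $Y$ so that $\theta_1\le\dots\le\theta_4$, and take $T'=\{1,2,3\}$. The right side of \eqref{angle} is
\[
\tan\frac{\theta_1}2\tan\frac{\theta_2}2\tan\frac{\theta_3}2\Big/\tan\frac{\theta_4}2<1 .
\]
So $m_{T'}$ rotates $U/\ell$ through an angle in $(\pi,2\pi)$.

On the other hand, $\tau$ reverses the orientation of $U$. Indeed, list the three normals inside $Y$ by position. By \eqref{cross}, each crossing inside $Y$ reverses the orientation of this basis. Reversing $Y$ takes six crossings, and $\tau$ sends the first basis to the last one with its outer vectors exchanged. Since $\tau$ preserves the direction of the null line $\ell$, it acts on $U/\ell$ as a reflection. An endomorphism commuting with this rotation and this reflection is scalar.
\end{proof}

Now let $R=\R[\eps]$. Fix a representation $\rho:\Pi\to\GL(V_R)$ with determinant $\pm1$ and reduction $\rho_\theta$. Such representations correspond to cocycles with values in $\mathfrak{sl}(V)$.

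\begin{Lemma}
For each meridian there is a unique $s\in1+\eps\R$ such that the image of $A_T=\rho(m_T)-s$ is a summand of rank two. If $T,T'$ are disjoint triples of a chamber, then $A_TA_{T'}=0$.
\end{Lemma}

\begin{proof}
Write $\rho(m_T)=m_0+\eps m_1$. If $\gamma$ commutes with $m_T$ and $\rho(\gamma)=g_0+\eps g_1$, then
\[
g_0m_1-m_1g_0=(m_0-1)g_1-g_1(m_0-1).
\]
The right side maps $U=N_T^\perp$ into $N_T$. So the form $\la m_1x,y\ra$ on $U$ is invariant under $g_0$. By Lemma 6 it equals $b\la x,y\ra$ for a unique $b\in\R$. Equivalently, $(m_1-b)U\subset N_T$.

For any $s\in1+\eps\R$, the map $\rho(m_T)-s$ sends a complement of $U$ onto a summand $L$ of rank two, and $L\cap\eps V=\eps N_T$. It sends $U$ into $L$ precisely when $s=1+\eps b$. This proves the first assertion.

The maps $A_T$ and $A_{T'}$ commute, and we may assume $\theta_T<\pi$. Then $V_R$ is the direct sum of the image $L$ of $A_T$ and its kernel. Both are preserved by $A_{T'}$. Hence $A_{T'}L$ is a direct factor of the image of $A_{T'}$, and so of $V_R$. It lies in $\eps V$ because $N_T\perp N_{T'}$. Therefore it is zero.
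\end{proof}

Let $L_T\subset V_R$ and $L_T^*\subset V_R^*$ be the images of $A_T$ and of its transpose. They are summands reducing to $N_T$ and $\la N_T,\cdot\,\ra$. They are equivariant under $\Pi$, and do not change when $m_T$ is inverted. For a block $ijkl$ of $P$, put
\[
E_{jk}(P)=L_{ijk}\cap L_{jkl},\qquad E^*_{jk}(P)=L^*_{ijk}\cap L^*_{jkl}.
\]

\begin{Lemma}
$E_{jk}$ and $E^*_{jk}$ are summands of rank one, reducing to $\R e_{jk}$ and $\R\la e_{jk},\cdot\,\ra$. They do not change when we cross the wall $jk$ or a wall disjoint from $jk$. If $ab$ is a pair disjoint from $jk$, then $E^*_{jk}$ annihilates $E_{ab}$.
\end{Lemma}

\begin{proof}
Let $Y$ be a block of four marks. Its complement has $n-4\ge3$ marks. The reductions of the $L^*_{T'}$, for triples $T'$ in the complement, span a space of dimension $n-5$. Choose $n-5$ elements of these modules with independent reductions. Their common kernel is a summand of rank three. By Lemma 7, it contains $L_T$ for each triple $T\subset Y$ of each chamber reached by crossing walls inside $Y$. In a free module of rank three, two summands of rank two with different reductions meet in a summand of rank one. This gives the first assertion for $E_{jk}$.

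Crossing $jk$, or a wall disjoint from $ijkl$, changes neither $L_{ijk}$ nor $L_{jkl}$. Up to symmetry it remains to cross the wall $lb$ of a block $ijklb$, reaching $P'$. Put
\[
L_1=L_{ijk}(P)=L_{ijk}(P'),\qquad L_2=L_{jkl}(P),\qquad L_3=L_{jkb}(P').
\]
By the previous paragraph and \eqref{cross}, any two of these meet in a summand of rank one. The summands $L_1+L_2$ and $L_1+L_3$ have rank three. Their reductions are different, since together they contain the independent vectors $e_{ij},e_{jk},e_{kl},e_{lb}$. So their intersection is $L_1$. Hence $L_2\cap L_3\subset L_1$, and
\[
E_{jk}(P)=L_1\cap L_2=L_2\cap L_3=L_1\cap L_3=E_{jk}(P').
\]
The argument for $E^*_{jk}$ is dual. The last assertion follows from Lemma 7, since disjoint pairs lie in disjoint triples.
\end{proof}

\begin{Lemma}
After conjugation by an element congruent to $1$ modulo $\eps$, the representation $\rho$ takes values in $\Or(V_R)$ and has a frame reducing to the standard one.
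\end{Lemma}

\begin{proof}
Fix $P$ and index its pairs cyclically by $a\in\Z/n$. Choose generators $v_a\in E_a$ and $\alpha_a\in E_a^*$ reducing to $e_a$ and $\la e_a,\cdot\,\ra$. The entries $p_{a,b}=\alpha_a(v_b)$ are units for $b=a,a\pm1$ and zero otherwise. Take a basis $y,y'$ of the relations among the $v_a$. The Wronskians $w_a=y_ay'_{a+1}-y_{a+1}y'_a$ are units, and applying $\alpha_a$ to both relations gives
\[
p_{a,a+1}w_a=p_{a,a-1}w_{a-1}.
\]
So $\prod p_{a,a+1}=\prod p_{a+1,a}$. We may therefore rescale the $\alpha_a$ by elements of $1+\eps\R$ to make $(p_{a,b})$ symmetric. Then $q_P(v_a,\cdot)=\alpha_a$ defines a symmetric form on $V_R$ that reduces to $\la\ ,\ \ra$.

Suppose that another symmetric form sends $v_a$ to $d_a\alpha_a$ for all $a$ in some interval. Symmetry forces these $d_a$ to be equal. In particular $q_P$ is determined by the $E_a,E^*_a$ up to a factor in $1+\eps\R$.

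Let $P'$ lie across the wall $jk$. The splitting $V_R=E_{jk}\oplus H_{jk}$, where $H_{jk}=\ker E^*_{jk}$, is orthogonal for both $q_P$ and $q_{P'}$. The module $H_{jk}$ is spanned by the $E_{ab}$ for the $n-3$ pairs $ab$ disjoint from $jk$. By Lemma 8 and the preceding paragraph, $q_{P'}=d\,q_P$ on $H_{jk}$. Also $q_{P'}=d'q_P$ on $E_{jk}$. The ratio
\[
\mu(P,P')=d'/d\in1+\eps\R
\]
is independent of the normalizations and invariant under $\Pi$. Moreover $\mu(P',P)=\mu(P,P')^{-1}$.

Move $P,P'$ together across a wall $ab$ disjoint from $jk$. We can normalize so that neither form changes on $H_{ab}$. This module contains $E_{jk}$. It also contains a vector of $H_{jk}$ with unit norm, coming from a third disjoint pair. So $\mu$ does not change.

By such moves we can reverse the block complementary to $jk$, reaching adjacent chambers $Q,Q'$. Now $Q$ has the label of $P'$, so an element of $\Pi$ takes $(P',P)$ to $(Q,Q')$. Therefore $\mu(P,P')=\mu(P',P)$, and $\mu=1$.

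Thus all the $q_P$ are proportional to one form $q$, which $\rho$ preserves up to factors in $1+\eps\R$. These factors are $1$, because $\det\rho=\pm1$. Conjugate so that $q=\la\ ,\ \ra$. Each $E_{jk}(P)$ has a unique unit generator reducing to $e_{jk}(P)$. By Lemma 8 these generators form a frame.
\end{proof}

\begin{Theorem}
Let $n\ge7$, and let $G$ be $\Or^+(V)$ or $\SL^\pm(V)$. For every $\theta\in\Theta_n$, the derivative
\[
T_\theta\Theta_n\longrightarrow H^1(\Pi,\g)
\]
is an isomorphism. The variety $\Hom(\Pi,G)$ is smooth at $\rho_\theta$, and $\Phi$ is a homeomorphism of $\Theta_n$ onto a connected component of $\cX(G)$.
\end{Theorem}

\begin{proof}
By Lemmas 9 and 5, every first order deformation of $\rho_\theta$ in $\SL^\pm(V)$ is conjugate to some $\rho_{\theta+\eps\dot\theta}$. The conjugating element is congruent to $1$ modulo $\eps$, since both frames reduce to the standard frame of $\theta$. So the derivative is onto $H^1(\Pi,\mathfrak{sl}(V))$. It is injective by Theorem 1. As $\mathfrak{so}(V)$ is a direct summand of the $\Pi$-module $\mathfrak{sl}(V)$, the same holds for $\mathfrak{so}(V)$.

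By Lemma 4, the space of cocycles has dimension $\dim G+n-1$. It is the Zariski tangent space of $\Hom(\Pi,G)$ at $\rho_\theta$. By the implicit function theorem, $\Hom(\Pi,G)$ is therefore contained near $\rho_\theta$ in a manifold of that dimension. The map $(g,\theta')\mapsto g\rho_{\theta'}g^{-1}$ is an immersion at $(1,\theta)$, by Lemma 4 and Theorem 1, and its source has the same dimension. Hence its image fills a neighborhood of $\rho_\theta$. So $\Hom(\Pi,G)$ is smooth there, and $\Phi(\Theta_n)$ is open in $\cX(G)$. It is closed by Theorem 1, and connected because $\Theta_n$ is convex.
\end{proof}

\begin{Remark}
The walls of $M_n$ are totally geodesic hypersurfaces, so one might expect projective deformations by bending in the sense of Johnson and Millson \cite{JM}. The number $\mu$ in Lemma 9 is the bending parameter. It is trivial because the walls are one-sided.
\end{Remark}

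\begin{Remark}
We do not determine the other components of $\cX(G)$. For $n\ge7$, Theorems 2 and 3 leave open whether Yoshida's compactification carries a hyperbolic cone structure, with the same singular set, that has neither convex cells nor holonomy in the component $\Phi(\Theta_n)$. We also do not prove that every cone structure with holonomy $\rho_\theta$ has convex cells.
\end{Remark}

\end{document}
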